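\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{thm}{\textbf{Theorem}}[section]
\newtheorem{lemma}[thm]{\textbf{Lemma}}
\newtheorem{prop}[thm]{\textbf{Proposition}}
\newtheorem{cor}[thm]{\textbf{Corollary}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\SH}{\mathit{SH}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Torsion and closed characteristics]{Torsion in equivariant symplectic cohomology and the number of closed characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\parindent=0pt
\parskip=4pt

\begin{abstract}
For a star-shaped domain in $\C^n$ and large primes $p$, we compute the
$p$-primary part of the integral equivariant symplectic cohomology at action
level $t$, in high degrees, from the rational theory at level $t/p$. The prime
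number theorem then yields a gap: either the rational filtered cohomology is
one-dimensional at all levels, or the integral torsion grows at least
exponentially. We apply this to nondegenerate hypersurfaces with finitely many
closed characteristics, all of the same mean frequency. Without any assumption
on the indices, such a hypersurface carries at least $n$ closed
characteristics, unless the Morse differential in action windows of fixed
length has exponentially growing entries. We cannot exclude the second
alternative, so the multiplicity conjecture itself remains open.
\end{abstract}

\section{Introduction}

The boundary $\Sigma$ of a smooth star-shaped domain $W\subset\C^n$ carries a
closed characteristic by a theorem of Rabinowitz \cite{Ra}. The multiplicity
conjecture predicts at least $n$ simple ones. Hu and Long \cite{HL} found two
when $\Sigma$ is nondegenerate. The bound $n$ was obtained for nondegenerate
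convex hypersurfaces by Long and Zhu \cite{LZ}, for nondegenerate hypersurfaces
with all mean indices at least $1$ by Fan and Zhao \cite{FZ}, and for all
dynamically convex hypersurfaces by \c{C}ineli, Ginzburg and G\"urel
\cite{CGG}, see also \cite{CGG2}. The central step in \cite{CGG} shows that a
dynamically convex hypersurface with finitely many closed characteristics has
one-dimensional filtered symplectic homology at every level.

In this paper we show that, for an arbitrary star-shaped domain, a failure of
one-dimensionality at a single level forces exponentially large torsion at all
high levels. The reason is that the loops fixed by the subgroup
$C_p\subset S^1$ of order $p$ reproduce the theory at level $t/p$, with the
circle running $p$ times as fast. This classical fact underlies the Smith
inequalities of Seidel \cite{Se} and Shelukhin and Zhao \cite{ShZ}, the
cyclotomic structures of \cite{Re}, and the recent work on closed geodesics
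\cite{CDZ,Wa}. The counting arguments there use one prime at a time, with
coefficients in $\F_p$. We keep integer coefficients and add up the
contributions of many primes, as in Chebyshev's estimates for binomial
coefficients. The closest earlier computation over $\Z$ is that of the
symplectic Tate homology of $\C^n$ by Albers, Cieliebak and Frauenfelder
\cite{ACF}, see also Zhao \cite{Zh}. Capacities with coefficients in $\Z/p^e$
are studied by Deutsch \cite{De}.

Let us fix notation. A number $t>0$ is {\em regular} if it is not the action of
a closed characteristic, simple or iterated. The regular values form an open
set of full measure. For regular $t$ we denote by $\SH_t^*(W;R)$ and
$\SH^*_{S^1,t}(W;R)$ the filtered symplectic cohomology and its equivariant
version, graded so that the constant loops have degree $0$. We define these
groups by finite dimensional reduction in Section~\ref{sec:domain} and use no
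comparison with Floer theory. The equivariant group is a module over $R[u]$,
where $|u|=2$, and the constant loops give a restriction map
$$
   \rho:\SH^*_{S^1,t}(W;R)\to R[u].
$$
Over $\Q$ there is a decomposition into graded cyclic modules
\begin{equation}\label{eq:decomp}
   \SH^*_{S^1,t}(W;\Q)\cong\Q[u]\sigma\oplus\bigoplus_{i=1}^{r(t)}\Q[u]/(u^{l_i(t)}),
   \qquad \rho(\sigma)=u^{N(t)},
\end{equation}
with $l_i(t)\geq1$. We put $\lambda(t):=\sum_il_i(t)$. The Gysin sequence gives
$\dim\SH_t^*(W;\Q)=1+2r(t)$, so this dimension is $1$ if and only if
$\lambda(t)=0$.

Over $\Z$, multiplication by $u$ is an isomorphism in high degrees. The sum of
two consecutive high degrees is the {\em Tate group} $\wh\SH_t(W)$, a finitely
generated abelian group of rank one. Let $\tau(t)$ be the order of its torsion
subgroup, and let $e(t)>0$ be the generator of the image of
$\rho:\wh\SH_t(W)\to\Z$. Our first result holds for every star-shaped domain.

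\begin{thm}\label{thm:main}
(a) For every compact set $\mathcal K$ of regular values there exists $p_0$
with the following property. If $p\geq p_0$ is prime, $t$ is regular and
$s=t/p\in\mathcal K$, then
$$
   \wh\SH_t(W)\otimes\Z_{(p)}\cong\Z_{(p)}\oplus\bigoplus_{i=1}^{r(s)}\Z/p^{l_i(s)},
$$
and the exact power of $p$ dividing $e(t)$ is $p^{N(s)}$.

(b) As $t\to\infty$ through regular values,
$$
   \liminf\frac{\log\tau(t)}{t}\;\geq\;\int_0^\infty\lambda(s)\,\frac{ds}{s^2}.
$$
The right hand side is positive unless $\dim\SH_s^*(W;\Q)=1$ for all regular
$s$.
\end{thm}

For a closed characteristic $\gamma$ we write $\A(\gamma)$, $\mu(\gamma)$ and
$\hat\mu(\gamma)$ for its action, Conley--Zehnder index and mean index. Its
{\em mean frequency} is $\hat\mu(\gamma)/\A(\gamma)$. We call $\Sigma$ {\em
nondegenerate} if all closed characteristics, including iterates, are
nondegenerate, and in that case {\em dynamically convex} if all of them satisfy
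$\mu\geq n+1$.

\begin{thm}\label{thm:orbits}
Let $\Sigma$ be nondegenerate.

(a) Either $\liminf t^{-1}\log\tau(t)>0$, or $\Sigma$ is dynamically convex and
every simple closed characteristic satisfies $\mu\equiv n+1\pmod2$. In the
second case there are at least $n$ simple closed characteristics.

(b) Suppose that there are finitely many simple closed characteristics, all of
the same mean frequency, and that the second case in (a) does not occur. Then
there are constants $\ell,q,c>0$ such that for all large regular $t$ and all
regular $t'\in[t+\ell,t+\ell+1]$ the following holds. At most $q$ closed
characteristics have action in $(t,t')$, but every equivariant Morse complex of
this window has an incidence number of absolute value at least $e^{ct}$.
\end{thm}

The complexes in (b) are described in Section~\ref{sec:orbits}. Their incidence
numbers are signed counts of gradient trajectories of energy at most $\ell+1$.
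So for nondegenerate hypersurfaces with a single mean frequency, the
multiplicity conjecture is reduced to a subexponential bound on these counts.

{\em Remark. }
We have no such bound, and Theorem~\ref{thm:orbits} does not prove the
conjecture for a new explicit class of hypersurfaces. What it provides is a
necessary condition, free of index assumptions, that every nondegenerate
counterexample has to satisfy.
\medskip

Let us mention some consequences and examples.

(1) For an ellipsoid, $\tau(t)=1$ and $e(t)$ is a product of factorials. In this
case Theorem~\ref{thm:main} (a) is Legendre's formula for large primes.

(2) If a nondegenerate $\Sigma$ has one simple closed characteristic with
$\mu\leq n$ or with $\mu\equiv n\pmod2$, then $\tau$ grows at least
exponentially, and every sufficiently large prime divides some $\tau(t)$.

(3) The integers $e(t)$ determine the minimax values
$c_k:=\inf\{t\mid N(t)\geq k\}$, which are of the kind introduced by Ekeland
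and Hofer \cite{EH} and by Gutt and Hutchings \cite{GH}. In characteristic $p$
the corresponding sequence is bounded, and we compute its limit for every
prime. See Corollary~\ref{cor:cap}.

(4) Section~\ref{sec:ex} describes a filtered $S^1$-space with four families of
cells for which the inequality in Theorem~\ref{thm:main} (b) is an equality
between positive numbers. Thus the exponential alternative cannot be excluded
by the topological properties used here.

\section{Algebraic preliminaries}

Let $p$ be a prime and $R=\Z_{(p)}$. Denote by $\phi:R[u]\to R[u]$ the
$R$-algebra map with $\phi(u)=pu$, and write
$\phi^*M:=R[u]\otimes_{\phi}M$ for an $R[u]$-module $M$.

\begin{lemma}\label{lem:alg}
Let $M$ be a finitely generated graded $\Z[u]$-module with a graded
homomorphism $\rho:M\to\Z[u]$. Suppose that
$$
   M\otimes\Q\cong\Q[u]\sigma\oplus\bigoplus_i\Q[u]/(u^{l_i}),\qquad\rho(\sigma)=u^N.
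$$
Then for all but finitely many $p$ the module $M_R:=M\otimes R$ satisfies
$\mathrm{Tor}_j^{R[u]}(R[u],M_R)=0$ for $j>0$, where the first argument is a
module via $\phi$, and
$$
   \phi^*M_R\cong R[u]\sigma\oplus\bigoplus_iR[u]/(p^{l_i}u^{l_i}),\qquad
   (\phi^*\rho)(\sigma)=p^Nu^N.
$$
\end{lemma}

\textbf{Proof: }
After inverting a positive integer $D$, the generators of the rational
decomposition lie in $M[1/D]$ and satisfy the same relations there. This gives
a map
$$
   \Z[1/D][u]\sigma\oplus\bigoplus_i\Z[1/D][u]/(u^{l_i})\to M[1/D].
$$
Its kernel and cokernel are finitely generated modules and torsion groups, so
they are annihilated by a single integer. Hence the decomposition of
$M\otimes\Q$ already holds over $R$ for almost all $p$. The summand
$R[u]/(u^l)$ is resolved by multiplication with $u^l$ on $R[u]$. Base change
turns this map into multiplication with $p^lu^l$, which is injective. The
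assertions follow. \hfill$\square$

\begin{lemma}\label{lem:hadamard}
Consider a cochain complex of free abelian groups of rank at most $q$ in each
degree, whose differentials have matrix entries bounded by $B\geq1$ in absolute
value. Then the torsion subgroup of each cohomology group has order at most
$(\sqrt q\,B)^q$.
\end{lemma}

\textbf{Proof: }
The cocycles form a direct summand of the cochains, so the torsion of $H^j$ is
the torsion of the cokernel of the differential into degree $j$. If this
differential has rank $m$, the order of the torsion is the greatest common
divisor of its $m\times m$ minors. Now apply Hadamard's inequality to a nonzero
minor. \hfill$\square$

\section{$S^1$-equivariant cohomology}

In this section a {\em pair} $X=(E,Y)$ consists of a finite dimensional unitary
representation $E$ of $S^1$ and an invariant open subset $Y$ with the homotopy
type of a finite complex. Equivariant cohomology means Borel cohomology. The
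Gysin sequence
\begin{equation}\label{eq:gysin}
   H^{j+1}(X)\to H^j_{S^1}(X)\stackrel{u}{\longrightarrow}H^{j+2}_{S^1}(X)\to H^{j+2}(X)
\end{equation}
shows that $H^*_{S^1}(X;\Z)$ is a finitely generated $\Z[u]$-module on which
$u$ acts bijectively in high degrees. The next lemma is Borel's localization
theorem.

\begin{lemma}\label{lem:loc}
For $R=\Z_{(p)}$ or $R=\F_p$, the restriction map
$H^j_{S^1}(X;R)\to H^j_{S^1}(X^{C_p};R)$ is an isomorphism for all large $j$.
The same holds for $R=\Q$ with $X^{S^1}$ in place of $X^{C_p}$.
\end{lemma}

\textbf{Proof: }
Let $U$ be $E$ or $Y$, and let $\nu$ be an invariant tubular neighbourhood of
the closed submanifold $U^{C_p}\subset U$. By excision,
$$
   H^*_{S^1}(U,U^{C_p})\cong H^*_{S^1}(U\setminus U^{C_p},\nu\setminus U^{C_p}).
$$
Outside $U^{C_p}$ the isotropy groups are finite of order prime to $p$. So the
right hand side, with coefficients in $R$, is the cohomology of the pair of
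orbit spaces and vanishes in high degrees. The five lemma gives the claim for
the pair. The rational case is identical. \hfill$\square$

We write $X^{(p)}$ for the pair $X$ with the circle acting through the $p$-th
power map.

\begin{lemma}\label{lem:speed}
Let $R=\Z_{(p)}$ and $M=H^*_{S^1}(X;R)$. If
$\mathrm{Tor}^{R[u]}_j(R[u],M)=0$ for $j>0$, then the natural map
$\phi^*M\to H^*_{S^1}(X^{(p)};R)$ is an isomorphism.
\end{lemma}

\textbf{Proof: }
The Borel fibration of $X^{(p)}$ is the pullback of that of $X$ under the map
$BS^1\to BS^1$ induced by the $p$-th power, which acts on cohomology by $\phi$.
The base is simply connected and all spaces have finite type. Hence the
Eilenberg--Moore spectral sequence \cite{EM} converges from
$\mathrm{Tor}^{R[u]}_*(R[u],M)$ to $H^*_{S^1}(X^{(p)};R)$. By assumption it is
concentrated in one column, and its edge homomorphism is the stated map.
\hfill$\square$

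\section{The Tate group of a star-shaped domain}\label{sec:domain}

\subsection{Definition and basic properties}

Let $H:\C^n\to\R$ be the function that is homogeneous of degree $2$ and equal
to $1$ on $\Sigma$. Its gradient is globally Lipschitz, say with constant $L$.
On the space $H^{1/2}(S^1,\C^n)$ of loops
$z=\sum_kz_ke^{2\pi ik\theta}$ consider
$$
   f_t(z):=\pi\sum_{k\in\Z}k|z_k|^2-t\int_0^1H(z)\,d\theta,\qquad t>0.
$$
This functional is invariant under rotation of the parameter. Its nonzero
critical points are, up to scaling, the parametrized closed characteristics of
action $t$.

We use the saddle point reduction of Amann and Zehnder \cite{AZ}, see also
\cite[Chapter 4]{Lo}. Choose an integer $K$ with $2\pi K>tL$, and let $E_K$ be
the space of loops with $z_k=0$ for $|k|>K$. The functional $f_t$ is strongly
convex in the modes $k>K$ and strongly concave in the modes $k<-K$. So for
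$x\in E_K$ it has a unique saddle point $z_t(x)$ among the loops projecting to
$x$. The function
$$
   F_{t,K}(x):=f_t\bigl(z_t(x)\bigr)
$$
is invariant, homogeneous of degree $2$, and $C^1$ in $(t,x)$. It satisfies
$\partial_tF_{t,K}(x)<0$ for $x\neq0$, and $z_t$ maps its critical points
bijectively to those of $f_t$. Put $Y_t:=\{F_{t,K}<0\}\subset E_K$ and
$X_t:=(E_K,Y_t)$. For regular $t$ we define
$$
   \SH^j_t(W;R):=H^{j+2n(K+1)}(X_t;R),\qquad
   \SH^j_{S^1,t}(W;R):=H^{j+2n(K+1)}_{S^1}(X_t;R).
$$

By homogeneity, $0$ is a regular value of $F_{t,K}$ on the unit sphere when $t$
is regular. Therefore $Y_t$ has the homotopy type of a finite complex, and
$Y_t\subset Y_{t'}$ is a homotopy equivalence if $[t,t']$ consists of regular
values.

The groups do not depend on $K$. Indeed, for $K'>K$ the function $F_{t,K'}$ is
strongly convex in the new positive modes and strongly concave in the space $V$
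of new negative modes, with saddle value $F_{t,K}$. Contracting to the minimum
in the positive modes, and moving away from the maximum in $V$, identifies the
pair for $K'$ with $X_t\times(V,V\setminus0)$ up to equivariant homotopy. The
Thom isomorphism accounts for the shift in degree.

Let $E_K^-\subset E_K$ consist of the modes $k\leq0$, and put
$D_K:=(E_K^-,E_K^-\setminus0)$. Since $f_t$ is negative on all nonzero loops
without positive modes, $D_K$ is contained in $X_t$. The equivariant cohomology
of $D_K$ is free on a Thom class of degree $2n(K+1)$, and $\rho$ is defined as
restriction to $D_K$. Both pairs have the fixed pair
$(\C^n,\C^n\setminus0)$, so by Lemma~\ref{lem:loc} the map $\rho$ is a rational
isomorphism in high degrees. Together with the structure theorem for graded
$\Q[u]$-modules this gives \eqref{eq:decomp}.

\begin{lemma}\label{lem:ends}
For small $t$, the nonequivariant restriction map $\SH^*_t(W;\Z)\to\Z$ is an
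isomorphism. For every regular $t$, the map $\SH^*_{t'}(W;\Z)\to\SH^*_t(W;\Z)$
vanishes for all sufficiently large regular $t'$.
\end{lemma}

\textbf{Proof: }
Choose $0<a<b$ with $\pi|z|^2/b\leq H\leq\pi|z|^2/a$, and let
$Z_s\subset E_K$ be the set where $\sum_k(k-s)|z_k|^2<0$. The reduction is
monotone in the functional, so for large $K$ we have
$$
   Z_{t/b}\subset Y_t\subset Z_{t/a}.
$$
For $s\notin\Z$ the pair $(E_K,Z_s)$ has cohomology only in degree
$2n(K+1)+2n\lfloor s\rfloor$. If $t'$ is large, there is a noninteger $s$ with
$Y_t\subset Z_s\subset Z_{s+1}\subset Y_{t'}$, which proves the second claim.
For the first one, choose $\eps<\eps'$ below the least action and $0<s<1$ with
$$
   E_K^-\setminus0\subset Y_\eps\subset Z_s\subset Y_{\eps'}.
$$
Both composites of two consecutive inclusions are homotopy equivalences, hence
so are all three inclusions. \hfill$\square$

\subsection{Iteration}

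The map $I_pz(\theta):=z(p\theta)$ identifies $E_K$ with $E_{pK}^{C_p}$. It
satisfies $f_{pt}\circ I_p=p\,f_t$. By uniqueness, the saddle point over a
$C_p$-fixed point of $E_{pK}$ is itself fixed. Hence
$F_{pt,pK}\circ I_p=p\,F_{t,K}$, and we obtain the following.

\begin{prop}\label{prop:iter}
If $X_{ps}$ is formed in $E_{pK}$ and $X_s$ in $E_K$, then $I_p$ induces
equivariant homeomorphisms
$$
   X_s^{(p)}\cong X_{ps}^{C_p},\qquad D_K^{(p)}\cong D_{pK}^{C_p}
$$
which are compatible with the inclusions. \hfill$\square$
\end{prop}

Note that $t/p$ is regular whenever $t$ is.

\textbf{Proof of Theorem~\ref{thm:main}: }
(a) The set $\mathcal K$ meets only finitely many components of the set of
regular values. So only finitely many pairs
$\bigl(\SH^*_{S^1,s}(W;\Z),\rho\bigr)$ occur for $s\in\mathcal K$, up to
isomorphism. Choose $p_0$ such that Lemma~\ref{lem:alg} applies to all of them
for $p\geq p_0$. With coefficients in $\Z_{(p)}$, Proposition~\ref{prop:iter}
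gives the commuting diagram
$$
\begin{CD}
   H^*_{S^1}(X_t) @>>> H^*_{S^1}(X_s^{(p)}) @<<< \phi^*H^*_{S^1}(X_s)\\
   @V{\rho}VV @VVV @VV{\phi^*\rho}V\\
   H^*_{S^1}(D_{pK}) @>>> H^*_{S^1}(D_K^{(p)}) @<<< \phi^*H^*_{S^1}(D_K).
\end{CD}
$$
The horizontal maps on the left are isomorphisms in high degrees by
Lemma~\ref{lem:loc}. Those on the right are isomorphisms by
Lemma~\ref{lem:speed}. The upper right corner is described in
Lemma~\ref{lem:alg}. A summand $R[u]/(p^lu^l)$ contributes $\Z/p^l$ to every
high degree of one parity and nothing to the other, which yields the formula
for the Tate group. In each high even degree the groups in the lower row are
free of rank one over $\Z_{(p)}$, and the image of $\phi^*\rho$ has index
$p^{N(s)}$. So the image of $\rho$ has the same index.

(b) Let $[a_j,b_j]$ be finitely many disjoint compact intervals of regular
values, and let $\lambda_j$ be the constant value of $\lambda$ on the $j$-th
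one. For large $t$, part (a) applies to every prime $p$ such that $t/p$ lies in
one of these intervals. By the prime number theorem,
$$
   \log\tau(t)\;\geq\;\sum_j\lambda_j\sum_{t/b_j\leq p\leq t/a_j}\log p
   \;=\;t\sum_j\int_{a_j}^{b_j}\lambda(s)\,\frac{ds}{s^2}+o(t).
$$
Since the regular values form an open set of full measure, the supremum over
all such families of intervals gives the asserted inequality. If
$\lambda(s)>0$ for one regular $s$, then $\lambda\geq1$ near $s$ and the
integral is positive. \hfill$\square$

\subsection{Minimax values}

Over $\F_p$, let $N(t;\F_p)$ be the least $j$ such that $u^j$ lies in the image
of $\rho$, and put $N(t;\F_p)=\infty$ if $\rho=0$. Define
$c_k(\F_p):=\inf\{t\mid N(t;\F_p)\geq k\}$. Let $c(\F_p)$ be the infimum of all
$t$ for which the nonequivariant restriction $\SH^0_t(W;\F_p)\to\F_p$ vanishes.

\begin{cor}\label{cor:cap}
For every $k\geq1$ we have
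$$
   c_k=\lim_{p\to\infty}\frac1p\inf\bigl\{t\;\big|\;p^k\text{ divides }e(t)\bigr\}.
$$
For every prime $p$ we have $\lim_{k\to\infty}c_k(\F_p)=p\,c(\F_p)$.
\end{cor}

\textbf{Proof: }
For $t<t'$ the map $\rho$ at level $t'$ factors through level $t$, so $e(t)$
divides $e(t')$. Apply Theorem~\ref{thm:main} (a) to two small intervals of
regular values, just below and just above $c_k$. This gives the first formula.

For the second one it suffices to show that, over $\F_p$, the equivariant
restriction vanishes at level $t$ if and only if the nonequivariant one
vanishes at level $s=t/p$. The target of $\rho$ has no $u$-torsion, so
vanishing can be tested in high degrees. By Lemma~\ref{lem:loc} and
Proposition~\ref{prop:iter} we may therefore replace the inclusion
$D_{pK}\subset X_t$ by $D_K^{(p)}\subset X_s^{(p)}$. For every pair, the
Leray--Hirsch theorem gives a natural splitting
$H^*_{C_p}=H^*_{S^1}\oplus\vartheta H^*_{S^1}$, where $\vartheta$ generates
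$H^1(BC_p;\F_p)$. Thus the $S^1$-equivariant restriction vanishes if and only
if the $C_p$-equivariant one does. As $C_p$ acts trivially on $X_s^{(p)}$, the
latter is the nonequivariant restriction tensored with $H^*(BC_p;\F_p)$.
\hfill$\square$

\section{Closed characteristics}\label{sec:orbits}

From now on $\Sigma$ is nondegenerate, so the actions form a discrete set. For
regular $t<t'$ put
$$
   \SH^j_{(t,t')}:=H^{j+2n(K+1)}(Y_{t'},Y_t),
$$
and define $\SH^j_{S^1,(t,t')}$ in the same way. In both theories we have the
exact sequence
\begin{equation}\label{eq:les}
   \SH^j_{t'}\to\SH^j_t\to\SH^j_{(t,t')}\to\SH^{j+1}_{t'}.
\end{equation}

\subsection{Morse theory}

We recall how these groups are built from closed characteristics; compare
\cite{Vi,Lo}. On the unit sphere of $E_K$, the equation $F_{s,K}(x)=0$ defines
$s=\psi(x)$ as an invariant $C^1$-function on a neighbourhood of the closure of
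$Y_{t'}\setminus Y_t$. The sets $Y_s$ correspond to its sublevel sets. By
homogeneity, the critical points of $\psi$ at level $s$ are the critical points
of $F_{s,K}$ on the sphere. So each closed characteristic $\gamma$ of
multiplicity $m$ gives a critical circle $S^1/C_m$ at level $\A(\gamma)$.

Near this circle the loops $z_s(x)$ avoid the origin, so $\psi$ is smooth
there. Its Hessian is a positive multiple of the Hessian of $F_{s,K}$
restricted to the sphere. The index formula for the saddle point reduction
\cite[Chapter 6]{Lo} shows that the circle is Morse--Bott nondegenerate of
index
$$
   2n(K+1)+i(\gamma),\qquad i(\gamma):=\mu(\gamma)-n-1.
$$
This has three consequences.

\begin{enumerate}
\item[(i)] Nonequivariantly, $\gamma$ contributes to $\SH^*_{(t,t')}$ only in
the degrees $i(\gamma)$ and $i(\gamma)+1$.
\item[(ii)] If $\gamma$ is simple and $\A(\gamma)$ is the only action in
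$(t,t')$, then $\gamma$ contributes a direct summand $\Q$ to
$\SH^{i(\gamma)}_{S^1,(t,t')}$ with rational coefficients.
\item[(iii)] The Borel construction of $(Y_{t'},Y_t)$ is obtained by attaching,
for each $\gamma$ in the window, a disc bundle over $BC_m$.
\end{enumerate}

The space $BC_m$ has a cell structure with one cell in each dimension. By (iii)
we get a relative cell complex with at most one cell in each dimension for each
$\gamma$. We call the cellular cochain complex of any such structure an {\em
equivariant Morse complex} of the window.

We also need two standard properties of the index \cite{Lo}:
\begin{equation}\label{eq:index}
   |\mu(\gamma)-\hat\mu(\gamma)|\leq n-1,\qquad
   \mu(\gamma^{m+1})\geq\mu(\gamma^m)+\mu(\gamma)-(n-1).
\end{equation}

\subsection{The two alternatives}

\textbf{Proof of Theorem~\ref{thm:orbits} (a): }
Suppose that $\liminf t^{-1}\log\tau(t)=0$. By Theorem~\ref{thm:main} (b),
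$\lambda$ vanishes identically. So for all regular $t$, the map $\rho$
identifies $\SH^*_{S^1,t}(W;\Q)$ with the ideal $u^{N(t)}\Q[u]$. In particular,
the restriction maps between different levels are injective, and
\eqref{eq:les} gives
$$
   \SH^*_{S^1,(t,t')}\cong u^{N(t)}\Q[u]\big/u^{N(t')}\Q[u]
$$
over $\Q$. This space lives in even nonnegative degrees. By (ii), every simple
closed characteristic has $i(\gamma)$ even and nonnegative. Thus
$\mu(\gamma)\geq n+1$ and $\mu(\gamma)\equiv n+1\pmod 2$. The second inequality
in \eqref{eq:index} extends the lower bound to all iterates, so $\Sigma$ is
dynamically convex. By \cite[Theorem A]{CGG}, every dynamically convex
star-shaped hypersurface in $\C^n$ carries at least $n$ simple closed
characteristics. \hfill$\square$

For part (b) we show that the Tate group can be read off from a window of
bounded length.

\begin{prop}\label{prop:window}
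Suppose that all closed characteristics have the same mean frequency $\alpha$.
Then $\alpha>0$. If $t$ and $t'\geq t+(2n+3)/\alpha$ are regular and
$j=\lceil\alpha t\rceil$, then with integer coefficients
$$
   \wh\SH_t(W)\cong\SH^j_{S^1,(t,t')}\oplus\SH^{j+1}_{S^1,(t,t')}.
$$
\end{prop}

\textbf{Proof: }
By \eqref{eq:index} and (i), a closed characteristic of action $A$ contributes
to the nonequivariant groups only in degrees between $\alpha A-2n$ and
$\alpha A-1$. By Lemma~\ref{lem:ends} and \eqref{eq:les}, $\SH^*_t$ injects
into $\SH^*_{(t,t'')}$ for large $t''$. For small $t$ this shows that some
closed characteristic contributes in degree $0$, so $\alpha>0$. For arbitrary
$t$ it shows that $\SH^m_t=0$ for $m<\alpha t-2n$. The sequence \eqref{eq:les}
for a window $(\eps,t)$ with $\eps$ small shows that $\SH^m_t=0$ for
$m>\alpha t$.

Now \eqref{eq:gysin} implies that $\SH^m_{S^1,t}=0$ for $m<\alpha t-2n$, and
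that $u$ acts bijectively on $\SH^m_{S^1,t}$ for $m\geq\alpha t$. Hence
$$
   \wh\SH_t(W)\cong\SH^j_{S^1,t}\oplus\SH^{j+1}_{S^1,t}.
$$
Since $j+2<\alpha t+3\leq\alpha t'-2n$, the group $\SH^m_{S^1,t'}$ vanishes for
$m\leq j+2$. The proposition follows from the equivariant version of
\eqref{eq:les}. \hfill$\square$

\textbf{Proof of Theorem~\ref{thm:orbits} (b): }
Put $\ell:=(2n+3)/\alpha$. If the simple closed characteristics have actions
$A_1,\dots,A_d$, then a window of length at most $\ell+1$ contains at most
$$
   q:=\sum_{i=1}^d\Bigl(1+\Bigl\lfloor\frac{\ell+1}{A_i}\Bigr\rfloor\Bigr)
$$
closed characteristics. So an equivariant Morse complex of such a window has
rank at most $q$ in each degree. Let $B\geq1$ be a bound for its incidence
numbers. Proposition~\ref{prop:window} and Lemma~\ref{lem:hadamard} give
$$
   \tau(t)\leq(\sqrt q\,B)^{2q}.
$$
By part (a) there is $c_0>0$ with $\tau(t)\geq e^{c_0t}$ for all large $t$.
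Hence the claim holds for every positive $c<c_0/(2q)$. \hfill$\square$

\section{Computations and examples}\label{sec:ex}

For $a>0$ let $V_t(a)$ be the sum of the complex one-dimensional
representations of $S^1$ with weights $1,2,\dots,\lfloor t/a\rfloor$. Its Euler
class is $\lfloor t/a\rfloor!\,u^{\lfloor t/a\rfloor}$. We write $S^V$ for the
one point compactification of a representation $V$.

\subsection{Ellipsoids}

For $H=\pi\sum_j|z_j|^2/a_j$ the functional $f_t$ is a quadratic form. The
equivariant cohomology is free on the Thom class of $\bigoplus_jV_t(a_j)$, and
$\rho$ maps this class to the Euler class. Therefore
$$
   \tau(t)=1,\qquad N(t)=\sum_j\lfloor t/a_j\rfloor,\qquad
   e(t)=\prod_j\lfloor t/a_j\rfloor!\,.
$$
For $p^2>t/\min_ja_j$ the exponent of $p$ in $e(t)$ is $N(t/p)$, in agreement
with Theorem~\ref{thm:main} (a). The unbounded divisibility of $e(t)$ is the
filtered counterpart of the group $\Q$ found in \cite{ACF} for the integral
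Tate homology of $\C^n$.

\subsection{A model with exponential torsion}

Fix $a,b>0$ and define $c$ by $1/c=1/a+1/b$. Identify a point of $V_t(a)$ with
the polynomial $1+x_1w+\dots+x_kw^k$, where $k=\lfloor t/a\rfloor$.
Multiplication of polynomials defines an equivariant map
$$
   m_t:V_t(a)\oplus V_t(b)\to V_t(c).
$$
It is weighted homogeneous and only the origin is mapped to the origin, so it
is proper. Let $Z_t$ be the mapping cone of its extension to the one point
compactifications, and put
$$
   M_t:=S^{V_t(c)}\vee Z_t.
$$

The pointed spaces $M_t$ increase with $t$ and have the topological properties
used above. Their union is contractible. Their $S^1$-fixed sets are homotopy
equivalent to $S^0$. Since the $C_p$-fixed polynomials are the polynomials in
$w^p$, we have $M_{pt}^{C_p}\cong M_t^{(p)}$. Finally, $M_t$ changes only at
the multiples of $a$, $b$ and $c$, by four families of attachments. At the
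$k$-th multiple one attaches a disc bundle over $S^1/C_k$ whose dimension is
$2t/c+O(1)$. This is the pattern of four simple closed orbits with the same
mean frequency.

Restriction to the origin shows that $m_t$ pulls the Thom class back to
$\beta(t)\,u^{\lambda(t)}$ times the Thom class, where
$$
   \beta(t)=\frac{\lfloor t/c\rfloor!}{\lfloor t/a\rfloor!\,\lfloor t/b\rfloor!},\qquad
   \lambda(t)=\lfloor t/c\rfloor-\lfloor t/a\rfloor-\lfloor t/b\rfloor\in\{0,1\}.
$$
Up to shifts of degree, the reduced equivariant cohomology of $M_t$ is
therefore
$$
   \Z[u]\oplus\Z[u]\big/\bigl(\beta(t)u^{\lambda(t)}\bigr),
$$
and the Tate group is $\Z\oplus\Z/\beta(t)$. By Legendre's formula,
$\log\beta(t)=\sum_{p,j}\lambda(t/p^j)\log p$, where the sum runs over all
primes $p$ and all $j\geq1$. The prime number theorem gives
$$
   \lim_{t\to\infty}\frac{\log\beta(t)}{t}=\int_0^\infty\lambda(s)\,\frac{ds}{s^2}>0.
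$$
So the estimate of Theorem~\ref{thm:main} (b) is sharp among filtered spaces of
this kind. We do not know whether a star-shaped hypersurface with finitely many
closed characteristics can behave in this way.

\end{document}
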